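\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\oo}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\eqdi}{\stackrel{d}{=}}
\newcommand{\todi}{\stackrel{d}{\longrightarrow}}
\newcommand{\eav}{e^{\mathrm{av}}}
\newcommand{\Gu}{\overline{\Gamma}}
\newcommand{\Gl}{\underline{\Gamma}}
\newcommand{\qv}[1]{\langle #1 \rangle}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title{Sharp Asymptotics for Free-Knot Spline Approximation
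of Stochastic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the exact asymptotics of the $L_p$-distance from the
$s$-fold integrated Wiener process to the splines with $k$ free knots,
almost surely and on average. Here $k$ is either fixed or a bound for the
expected number of knots. For every $p<\oo$ the asymptotic constant is
strictly smaller than the one conjectured by Creutzig, M\"uller-Gronbach,
and Ritter. For fixed $k$ we also prove a central limit theorem, and we
bound the relative remainder of the average error by $O(k^{-1+\ve})$.
The first-order results extend to continuous semimartingales and their
iterated integrals. In particular, we obtain the sharp constants for
scalar diffusion processes for all $1\le p\le\oo$.
\end{abstract}

\section{Introduction}

Let $X$ be a real-valued stochastic process with continuous paths. We ask
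how well a trajectory of $X$ can be approximated on $[0,1]$ by a piecewise
polynomial whose knots may depend on that trajectory.

Fix $r\in\NN_0$ and $1\le p\le\oo$, and write $\Pi_r$ for the polynomials
of degree at most $r$. For an interval $I=[u,v]$ and $k\in\NN$, the set
$\Phi_{k,r}(I)$ consists of the splines with $k$ pieces, i.e., of the
functions
\[
\vp=\sum_{j=1}^k \ind_{]t_{j-1},t_j]}\cdot\pi_j,
\qquad u=t_0<\dots<t_k=v,\quad \pi_j\in\Pi_r .
\]
We put
\[
\de_k(f,I)=\inf_{\vp\in\Phi_{k,r}(I)}\|f-\vp\|_{L_p(I)},
\]
and we omit $I$ if $I=[0,1]$. For a random variable $\xi$ and $q>0$ let
$\|\xi\|_q=(\EE|\xi|^q)^{1/q}$. For $1\le q<\oo$ the minimal average
errors are
\[
e_{k,r}(X,L_p,q)=\|\de_k(X)\|_q
\]
and
\[
\eav_{k,r}(X,L_p,q)=\inf\bigl\{\|\de_N(X)\|_q:\ \EE N\le k\bigr\},
\]
where $N$ ranges over the random variables with values in $\NN$. These
quantities agree with the infima over measurable spline-valued mappings
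that are used in \cite{CMR}. Indeed, for continuous $f$ it suffices to
consider splines with rational knots and coefficients, so that almost best
approximations can be selected measurably.

For deterministic functions this is a classical problem of nonlinear
approximation, see \cite{D}, and for smooth functions the asymptotic
constants are known, see \cite{BH}. The study of random functions was
initiated by Kon and Plaskota \cite{KP}, who found the order of the errors
for integrated Wiener processes and $p=\oo$. Creutzig, M\"uller-Gronbach,
and Ritter \cite{CMR} obtained the asymptotic constant in this case. They
also determined the order for $p<\oo$ and for scalar diffusions. The order
for fractional Brownian motion is due to Creutzig and Lifshits \cite{CL}.
For $p=\oo$, Slassi found sharp constants for equations with additive
noise \cite{S2} and analyzed particular Milstein-type methods for general
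scalar equations \cite{S1,S3}. To our knowledge, even the existence of an
asymptotic constant has been open for every $p<\oo$, and for general
diffusions also for $p=\oo$.

Our approach is to replace the bound on the number of knots by a penalty,
as in the Potts functional from statistics, see \cite{BKLMW}. The
penalized error is additive up to a bounded defect. Subadditivity has been
used in a related way by Lifshits and Setterqvist \cite{LS} for taut
strings around a Wiener path, and central limit theorems for subadditive
processes go back to Ishitani \cite{I}. The passage to semimartingales
adapts a localization and perturbation scheme that is familiar from
\cite{BH} and from spectral asymptotics, see \cite{BS}.

\section{Main Results}

We write $a_k\approx b_k$ if $a_k/b_k\to1$, and $a_k\lesssim b_k$ if
$\limsup_{k\to\oo} a_k/b_k\le 1$. For a continuous function $f$ let
$f^{(0)}=f$ and $f^{(s)}(t)=\int_0^tf^{(s-1)}(u)\,du$. Let $W$ be a Wiener
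process. Throughout, $r\ge s\ge 0$ are integers, and
\[
H=s+1/2,\qquad \be=H+1/p .
\]
(For $r<s$ the paths of $W^{(s)}$ have $r+1$ continuous derivatives, so
that the deterministic theory from \cite{BH} applies.) Following
\cite{CMR}, put
\[
\tau_{r,s,p}=\inf\{t>0:\ \de_1(W^{(s)},[0,t])>1\},\qquad
c_{r,s,p}=(\EE\tau_{r,s,p})^{-\be},
\]
as well as $b_{s,p}=H^H\cdot p^{-1/p}\cdot\be^{-\be}$ for $p<\oo$ and
$b_{s,\oo}=1$. The following is proved in \cite{CMR}.

\begin{Thm}\label{t:old}
Let $1\le p\le\oo$ and $1\le q<\oo$. Then $0<\EE\tau_{r,s,p}<\oo$ and
\begin{equation}\label{old}
b_{s,p}\cdot c_{r,s,p}\cdot k^{-H}\lesssim e_{k,r}(W^{(s)},L_p,q)
\lesssim c_{r,s,p}\cdot k^{-H}.
\end{equation}
The same bounds hold almost surely for $\de_k(W^{(s)})$. Moreover,
$\eav_{k,r}(W^{(s)},L_p,q)$ is of order $k^{-H}$, and it satisfies
\eqref{old} if $p=\oo$.
\end{Thm}

The upper bound is achieved by splines that have the same error on each of
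their pieces, and it is conjectured in \cite[Section 2]{CMR} to be sharp
for $p<\oo$, too. Our first result gives the exact asymptotics and
disproves this conjecture for every choice of the parameters.

\begin{Thm}\label{t:main}
Let $1\le p<\oo$. Then the limit
\[
\ga_{r,s,p}=\lim_{T\to\oo}\frac1T\cdot
\EE\min_{k\in\NN}\bigl(\de_k(W^{(s)},[0,T])^p+k\bigr)
\]
exists, and $C_{r,s,p}=b_{s,p}\cdot\ga_{r,s,p}^{\be}$ has the following
properties.
\begin{itemize}
\item[(i)] For every $1\le q<\oo$,
\[
\eav_{k,r}(W^{(s)},L_p,q)\approx e_{k,r}(W^{(s)},L_p,q)
\approx C_{r,s,p}\cdot k^{-H},
\]
and $\de_k(W^{(s)})\approx C_{r,s,p}\cdot k^{-H}$ almost surely.
\item[(ii)] Neither bound in \eqref{old} is sharp, i.e.,
\[
b_{s,p}\cdot c_{r,s,p}<C_{r,s,p}<c_{r,s,p}.
\]
\item[(iii)] For every $k\in\NN$, with $0^{-H}=\oo$,
\[
C_{r,s,p}\cdot k^{-H}\le\eav_{k,r}(W^{(s)},L_p,p)
\le C_{r,s,p}\cdot(k-1)^{-H}.
\]
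\end{itemize}
\end{Thm}

In particular,
$C_{r,s,p}=\inf_{k\in\NN} k^H\cdot e_{k,r}(W^{(s)},L_p,p)$. We do not have
a closed formula for this constant. However, each finite horizon $T$
determines $\ga_{r,s,p}$ up to an error of at most $1/T$, see
\eqref{mean}. Our second result concerns the terms of lower order.

\begin{Thm}\label{t:clt}
Let $1\le p<\oo$. There exists $\varsigma=\varsigma_{r,s,p}>0$ such that
\begin{equation}\label{clt}
k^{1/2}\cdot\Bigl(\frac{\de_k(W^{(s)})}{C_{r,s,p}\cdot k^{-H}}-1\Bigr)
\todi\mathcal N(0,\varsigma^2).
\end{equation}
Furthermore, for all $1\le q<\oo$ and $\ve>0$,
\begin{equation}\label{rate}
e_{k,r}(W^{(s)},L_p,q)
=C_{r,s,p}\cdot k^{-H}\cdot\bigl(1+O(k^{-1+\ve})\bigr)
\end{equation}
and
\begin{equation}\label{ratio}
\frac{e_{k,r}(W^{(s)},L_p,q)}{e_{k,r}(W^{(s)},L_p,1)}
=1+\frac{(q-1)\cdot\varsigma^2}{2k}+o(1/k).
\end{equation}
\end{Thm}

By \eqref{ratio}, the relative remainder in \eqref{rate} can be $o(1/k)$
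for at most one value of $q$. Hence the exponent $-1$ cannot be improved
in general. Whether \eqref{rate} holds with $\ve=0$ remains open. For
$q\ge p$, Theorem \ref{t:main}.(iii) shows that \eqref{rate} carries over
to $\eav_{k,r}$.

We turn to continuous semimartingales $Y=Y(0)+M+A$ on a filtered
probability space that satisfies the usual conditions. Here $M$ is the
local martingale part, and $A$ has finite total variation $|A|_1$ on
$[0,1]$. Consider the Lebesgue decomposition
\[
\qv M_t=\int_0^t\sigma(u)^2\,du+S(t)
\]
of the quadratic variation, with $\sigma\ge0$ and singular part $S$. Put
$C_{r,s,\oo}=c_{r,s,\oo}$ and
\[
\Sigma=\Bigl(\int_0^1\sigma(t)^{1/\be}\,dt\Bigr)^{\be}.
\]

\begin{Thm}\label{t:semi}
Let $1\le p\le\oo$. If $s=0$ and $p=\oo$, assume that $S=0$. Then, almost
surely,
\[
\lim_{k\to\oo}k^H\cdot\de_k(Y^{(s)})=C_{r,s,p}\cdot\Sigma.
\]
If $1\le q<\oo$ and $\EE\bigl(\qv M_1^{q/2}+|A|_1^q\bigr)<\oo$, then
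\begin{align*}
\lim_{k\to\oo}k^H\cdot e_{k,r}(Y^{(s)},L_p,q)
&=C_{r,s,p}\cdot\|\Sigma\|_q,\\
\lim_{k\to\oo}k^H\cdot\eav_{k,r}(Y^{(s)},L_p,q)
&=C_{r,s,p}\cdot\|\Sigma\|_{q^*},\qquad q^*=q/(1+qH).
\end{align*}
\end{Thm}

The assumption $S=0$ in the exceptional case cannot be dropped. If $Y=M$,
$r=s=0$, and $p=\oo$, then the almost sure limit is always equal to
$c_{0,0,\oo}\cdot\qv M_1^{1/2}$, see \eqref{dds}.

In particular, consider the equation
\begin{equation}\label{sde}
dX(t)=a(t,X(t))\,dt+b(t,X(t))\,dW(t),\qquad X(0)=x_0\in\RR,
\end{equation}
with Borel coefficients that satisfy $|a(t,x)|+|b(t,x)|\le K\cdot(1+|x|)$
for some constant $K$. For any solution $X$ all moments of
$\sup_{t\le1}|X(t)|$ are finite, so that Theorem \ref{t:semi} applies with
$s=0$ and every $q$. Put
\[
\kappa(p_1,p_2)=
\Bigl\|\Bigl(\int_0^1|b(t,X(t))|^{p_1}\,dt\Bigr)^{1/p_1}\Bigr\|_{p_2}.
\]

\begin{Cor}\label{c:sde}
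Let $r\in\NN_0$, $1\le p\le\oo$, and $1\le q<\oo$. Every solution $X$ of
\eqref{sde} satisfies
\begin{align*}
\lim_{k\to\oo}k^{1/2}\cdot e_{k,r}(X,L_p,q)
&=C_{r,0,p}\cdot\kappa\bigl(2p/(p+2),q\bigr),\\
\lim_{k\to\oo}k^{1/2}\cdot\eav_{k,r}(X,L_p,q)
&=C_{r,0,p}\cdot\kappa\bigl(2p/(p+2),2q/(q+2)\bigr),
\end{align*}
where $2p/(p+2)=2$ for $p=\oo$.
\end{Cor}

In \cite{CMR} the order $k^{-1/2}$ is established for autonomous
coefficients under smoothness assumptions. For $r=1$ and $q=p<\oo$, upper
bounds of the above form are stated there, with $C_{1,0,p}$ replaced by
$\eta(p)=(\EE\|B\|_{L_p[0,1]}^p)^{1/p}$ for a Brownian bridge $B$. These
bounds are not sharp, since
\[
C_{1,0,p}\le e_{1,1}(W,L_p,p)<\eta(p).
\]
The first inequality is due to Theorem \ref{t:main}.(iii). The second one
holds because $\de_1(W)=\de_1(B)\le\|B\|_{L_p[0,1]}$, with strict
inequality if $B$ is close to a nonzero constant in $L_p[0,1]$. For
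$p=\oo$ and $r=1$ the corollary is fully explicit, as Chen \cite{Ch} has
shown that $\EE\tau_{1,0,\oo}=40\,\zeta(3)/\pi^2-4/3$.

\section{Approximation of Deterministic Functions}

All intervals are compact and have positive length $|I|$. Two intervals
are called adjacent if they have exactly one point in common. The distance
$\de_k(f,I)$ is nonincreasing in $k$ and nondecreasing in $I$. As a
function of $f\in L_p(I)$ it is homogeneous, $1$-Lipschitz, and invariant
under addition of elements of $\Pi_r$. Taking the union of two sets of
knots gives
\begin{equation}\label{sum}
\de_{i+j-1}(f+g,I)\le\de_i(f,I)+\de_j(g,I).
\end{equation}
Let $|\cdot|_p$ denote the $\ell_p$-norm on $\RR^2$. For adjacent
intervals $I$ and $J$, concatenation and restriction of splines yield
\begin{equation}\label{glue}
\de_{i+j}(f,I\cup J)\le\bigl|(\de_i(f,I),\de_j(f,J))\bigr|_p
\end{equation}
and
\begin{equation}\label{cut}
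\de_k(f,I\cup J)\ge\min_{i+j=k+1}\bigl|(\de_i(f,I),\de_j(f,J))\bigr|_p,
\end{equation}
where $i,j\in\NN$.

\subsection{Penalized Errors}

Let $p<\oo$. For $\la>0$ we define
\[
F_\la(f,I)=\min_{k\in\NN}\bigl(\de_k(f,I)^p+\la\cdot k\bigr),
\]
and we let $N_\la(f,I)$ denote the smallest minimizer. Locally in $\la$
only finitely many $k$ are relevant. Hence $\la\mapsto F_\la$ is concave
and piecewise linear. Its right derivative is $N_\la$, and its left
derivative $N_{\la-}$ is the largest minimizer. By \eqref{glue} and
\eqref{cut},
\begin{equation}\label{add}
0\le F_\la(f,I)+F_\la(f,J)-F_\la(f,I\cup J)\le\la
\end{equation}
for adjacent intervals.

The sequence $\de_k(f,I)^p$ need not be convex, so a given $k$ need not be
a minimizer for any $\la$. Still, little is lost by penalization. In the
next lemma we suppress $f$ and $I$.

\begin{Lem}\label{l:dual}
If $0<h<1$ and $N_{1+h}<k\le N_{1-h}$, then
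\[
0\le\de_k^p+k-F_1\le h\cdot|N_1-k|+4 .
\]
\end{Lem}

\begin{proof}
The first inequality holds by definition of $F_1$. There exists
$\la\in\left]1-h,1+h\right]$ such that $k_1=N_\la$ and $k_2=N_{\la-}$
satisfy $k_1<k\le k_2$. Let $\ve>0$. For $i=1,2$ choose
$\vp_i\in\Phi_{k_i,r}(I)$ with
$\|f-\vp_i\|_{L_p(I)}^p\le\de_{k_i}^p+\ve$, and let $Z_i$ be the set of
its $k_i-1$ interior knots.

For an interior point $t\notin Z_1\cup Z_2$ of $I$ let $\psi_t$ be equal
to $\vp_1$ to the left of $t$ and to $\vp_2$ to the right of $t$. Define
$\psi_t'$ with the roles of $\vp_1$ and $\vp_2$ exchanged. Then $\psi_t$
has
\[
n_t=\#\{z\in Z_1:z<t\}+\#\{z\in Z_2:z>t\}+2
\]
pieces, and $\psi'_t$ has $k_1+k_2+2-n_t$ pieces. As $t$ traverses $I$,
the number $n_t$ moves from $k_2+1$ to $k_1+1$ in steps of size at most
one. Hence $n_t=k$ for some $t$. The $p$-th powers of the errors of
$\psi_t$ and $\psi_t'$ have the same sum as those of $\vp_1$ and $\vp_2$.
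With $k'=k_1+k_2+2-k$ we get
\[
(\de_k^p+\la k)+(\de_{k'}^p+\la k')\le 2F_\la+2\la+2\ve .
\]
The second bracket is at least $F_\la$, and therefore
$\de_k^p\le F_\la-\la k+2\la$. It remains to insert
$F_\la\le F_1+(\la-1)\cdot N_1$.
\end{proof}

\subsection{Asymptotic Constants}

Let $1\le p\le\oo$. For continuous $f$ we put
\[
\Gu(f,I)=\limsup_{k\to\oo}k^H\cdot\de_k(f,I),\qquad
\Gl(f,I)=\liminf_{k\to\oo}k^H\cdot\de_k(f,I).
\]
Moreover, $\omega_k(f,I)$ denotes the distance $\de_k(f,I)$ in the
particular case $r=0$ and $p=\oo$. Again we omit $I$ if $I=[0,1]$.

\begin{Lem}\label{l:det}
\begin{itemize}
\item[(i)] For adjacent intervals $I$ and $J$,
\begin{align*}
\Gu(f,I\cup J)^{1/\be}&\le\Gu(f,I)^{1/\be}+\Gu(f,J)^{1/\be},\\
\Gl(f,I\cup J)^{1/\be}&\ge\Gl(f,I)^{1/\be}+\Gl(f,J)^{1/\be}.
\end{align*}
\item[(ii)] We have $\Gu(f+g)\le2^H\cdot(\Gu(f)+\Gu(g))$. If
$\Gu(f-f_n)\to0$ and $\Gl(f_n)=\Gu(f_n)\to x<\oo$, then
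$\Gl(f)=\Gu(f)=x$.
\item[(iii)] For every $k\in\NN$,
\[
\de_{2k-1}(f^{(s)},I)\le|I|^{s+1/p}\cdot k^{-s}\cdot\omega_k(f,I).
\]
\end{itemize}
\end{Lem}

\begin{proof}
For $x,y\ge0$ an elementary minimization gives
\begin{equation}\label{alloc}
\inf_{0<t<1}\bigl|(x\cdot t^{-H},y\cdot(1-t)^{-H})\bigr|_p
=(x^{1/\be}+y^{1/\be})^\be .
\end{equation}
The first inequality in (i) thus follows from \eqref{glue} with
$i=\lfloor tk\rfloor$ and $j=k-i$. For the second one let $x=0$ or
$0<x<\Gl(f,I)$, and choose $y$ in the same way for $J$. There exists
$n\in\NN$ such that
\[
\de_i(f,I)\ge\de_{i+n}(f,I)\ge x\cdot(i+n)^{-H},\qquad
\de_j(f,J)\ge y\cdot(j+n)^{-H}
\]
for all $i,j\in\NN$. By \eqref{cut} and \eqref{alloc},
\[
\de_k(f,I\cup J)\ge(x^{1/\be}+y^{1/\be})^\be\cdot(k+1+2n)^{-H},
\]
which proves (i).

Let $0<t<1$. Apply \eqref{sum} with $i\approx tk$ and $j\approx(1-t)k$,
and then with $i=k$ and $j\approx tk$, to obtain
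\begin{align*}
\Gu(f+g)&\le t^{-H}\cdot\Gu(f)+(1-t)^{-H}\cdot\Gu(g),\\
(1+t)^{-H}\cdot\Gl(f+g)&\le\Gl(f)+t^{-H}\cdot\Gu(g).
\end{align*}
The first statement in (ii) is the case $t=1/2$. Under the assumptions of
the second statement we get $\Gu(f)\le t^{-H}x$ and
$(1+t)^{-H}x\le\Gl(f)$ for every $t$, which completes the proof of (ii).

For (iii) take a step function $\vp$ with $k$ pieces, and add the $k-1$
equidistant interior points of $I$ to its knots. On each of the resulting
pieces choose the polynomial of degree at most $s$ whose $s$-th derivative
is $\vp$ and whose lower derivatives agree with those of $f^{(s)}$ at the
left endpoint. The uniform error of this spline is at most
$(|I|/k)^s\cdot\|f-\vp\|_{L_\oo(I)}$.
\end{proof}

\section{Approximation of Integrated Wiener Processes}

We use three standard properties of $W^{(s)}$. First, $W^{(s)}(u+\cdot)$
differs from the $s$-fold integral of $W(u+\cdot)-W(u)$ by a polynomial of
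degree at most $s\le r$. Hence $\de_k(W^{(s)},I)$ depends only on the
increments of $W$ in $I$. Second, by self-similarity,
\begin{equation}\label{self}
\bigl(\de_k(W^{(s)},\rho I)\bigr)_{k,I}\eqdi
\bigl(\rho^\be\cdot\de_k(W^{(s)},I)\bigr)_{k,I}
\end{equation}
for every $\rho>0$. Third, $W^{(s)}$ has full support in $L_p[0,T]$ for
$p<\oo$, since its Cameron--Martin space contains all smooth functions
with compact support in $\left]0,T\right[$.

In the rest of this section $p<\oo$. We abbreviate $\ga=\ga_{r,s,p}$,
$C=C_{r,s,p}$, and
\[
D_k(I)=\de_k(W^{(s)},I)^p,\quad F_\la(I)=F_\la(W^{(s)},I),\quad
N_\la(I)=N_\la(W^{(s)},I).
\]
An argument $T>0$ stands for the interval $[0,T]$, and a bar denotes
centering, $\bar\xi=\xi-\EE\xi$. By $K$ we denote positive constants that
may change from line to line. They may depend on $r,s,p$ and on the
exponents under consideration, but not on $k$, $T$, or $h$. Put
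\[
\al=pH,\qquad\theta=\al/(1+\al).
\]
Then $p\be=1+\al$ and $b_{s,p}^{1/\be}=\al^\theta/(1+\al)$. Consequently,
\begin{equation}\label{legendre}
C^p=(\theta\ga)^{1+\al}/\al
\qquad\text{and}\qquad
\max_{\la>0}\,(\ga\la^\theta-\la x)=C^p\cdot x^{-\al}
\end{equation}
for $x>0$, once the existence and positivity of $\ga$ are established.
From \eqref{self} we get
\begin{equation}\label{scale}
\bigl(F_\la(T),N_\la(T)\bigr)_{T>0}\eqdi
\bigl(\la\cdot F_1(\la^{\theta-1}T),N_1(\la^{\theta-1}T)\bigr)_{T>0}.
\end{equation}
Since $F_1(T)\le1+\|W^{(s)}\|_{L_p[0,T]}^p$, subadditivity yields
\begin{equation}\label{crude}
\|N_1(T)\|_m\le\|F_1(T)\|_m\le K\cdot\max(1,T)
\end{equation}
for every $m\ge1$.

\begin{Lem}\label{l:pen}
The limit $\ga$ exists, and $0<\ga<\oo$. For all $\la,T>0$,
\begin{equation}\label{mean}
\ga\la^\theta T\le\EE F_\la(T)\le\ga\la^\theta T+\la .
\end{equation}
Furthermore, $\|\bar F_1(T)\|_m\le K\cdot T^{1/2}$ for $T\ge1$ and
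$m\ge2$. As $T\to\oo$, we have $F_\la(T)/T\to\ga\la^\theta$ almost surely
and $\bar F_1(T)/T^{1/2}\todi\mathcal N(0,v)$ with some $v>0$.
\end{Lem}

\begin{proof}
By \eqref{add}, the locally bounded function $T\mapsto\EE F_1(T)$ is
subadditive, and $T\mapsto\EE F_1(T)-1$ is superadditive. Hence $\ga$
exists and \eqref{mean} holds for $\la=1$. The general case follows from
\eqref{scale}. Since $F_1(1)>1$ almost surely, we have $\ga>0$.

Proposition \ref{p:add} from Appendix \ref{a:add} applies to $Z=F_1$. It
yields the moment bound (take $n=\lceil T\rceil$) and the central limit
theorem. Moreover, $F_1(1)\ge\min(D_n(1),n)$ for every $n$, and $D_n(1)$
is not essentially bounded, due to the support property. Thus $F_1(1)$ is
not essentially bounded, which implies $v>0$. Finally, the moment bound
with $m=4$ and the Borel--Cantelli lemma give $F_1(T)/T\to\ga$ along the
integers. It remains to use monotonicity in $T$ and \eqref{scale}.
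\end{proof}

\subsection{Bounds for the Constant}

\begin{proof}[Proof of Theorem \ref{t:main}.(iii)]
If $\EE N\le k$, then
\[
\EE D_N(1)\ge\EE F_\la(1)-\la k\ge\ga\la^\theta-\la k
\]
for every $\la>0$, and \eqref{legendre} yields the lower bound.

Let $k\ge2$. By \eqref{mean}, the concave function
$\la\mapsto\EE F_\la(1)-\la k$ attains its maximum at some $\la>0$, and
this maximum is at most $C^p\cdot(k-1)^{-\al}$. Its one-sided derivatives
at this point show that $\EE N_\la(1)\le k\le\EE N_{\la-}(1)$. Put
$N=N_{\la-}(1)$ on $\{W(1)\le x\}$ and $N=N_\la(1)$ otherwise. By
continuity we may choose $x\in[-\oo,\oo]$ such that $\EE N=k$. Since $N$
is a minimizer, $\EE D_N(1)=\EE F_\la(1)-\la k\le C^p\cdot(k-1)^{-\al}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}.(ii)]
Put $\tau_0=0$ and
\[
\tau_j=\inf\{t>\tau_{j-1}:\ D_1([\tau_{j-1},t])>1\}.
\]
By \cite[Sections 3 and 4]{CMR}, these stopping times satisfy
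$D_1([\tau_{j-1},\tau_j])=1$, and their increments are positive and
i.i.d.\ with mean $\mu=\EE\tau_{r,s,p}$. Since
$C/c_{r,s,p}=b_{s,p}\cdot(\ga\mu)^\be$, we have to show that
\begin{equation}\label{goal}
1<\ga\mu<(1+\al)\cdot\al^{-\theta}.
\end{equation}

Fix $n\in\NN$ and $\la>0$. By the strong Markov property the variables
$F_\la([\tau_{(i-1)n},\tau_{in}])$, $i\in\NN$, are i.i.d., and by
\eqref{glue} they are bounded by $(1+\la)\cdot n$. We combine \eqref{add},
the strong law of large numbers, and the almost sure convergence from
Lemma \ref{l:pen} to obtain
\begin{equation}\label{renewal}
\EE F_\la(\tau_n)-\la\le n\mu\cdot\ga\la^\theta\le\EE F_\la(\tau_n).
\end{equation}

Now fix an integer $n>1+\al$, and consider the staircase
\[
g=y\cdot\sum_{j=1}^n\ind_{]j,n+1]}
\]
on $[0,n+1]$. Choose $y>0$ such that $\de_1(g,[j-1/2,j+1/2])=3$ for
$j=1,\dots,n$. The event
\[
E=\bigl\{\|W^{(s)}-g\|_{L_p[0,n+1]}<1\bigr\}
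\]
has positive probability. On $E$ we have $D_1([j-1/2,j+1/2])>2$, and
inductively $\tau_j\le j+1/2$, for $j=1,\dots,n$.

On $E$ the spline $g$ thus shows that $D_{n+1}(\tau_n)<1$, so that
\[
F_\al(\tau_n)<1+\al\cdot(n+1)<(1+\al)\cdot n.
\]
Since $F_\al(\tau_n)\le(1+\al)\cdot n$ almost surely, we conclude that
$\EE F_\al(\tau_n)<(1+\al)\cdot n$. The upper bound in \eqref{goal}
follows from \eqref{renewal} with $\la=\al$.

Almost surely $W^{(s)}$ is not a polynomial on any interval, and so
$D_k(I)>0$ for all $k$ and $I$. Together with \eqref{cut} this gives
\[
D_1(\tau_2)\ge2,\qquad D_2(\tau_2)>1,\qquad D_3(\tau_2)>0 .
\]
Hence $F_1(\tau_2)\ge3$, with strict inequality if $D_1(\tau_2)>2$. On $E$
we have $D_1([0,1])<1$ and $D_1([1,2])<1$. Therefore $\tau_1\ge1$,
$\tau_2\ge2$, and $D_1(\tau_2)\ge D_1([1/2,3/2])>2$. We conclude that
$\EE F_1(\tau_2)>3$. The lower bound in \eqref{goal} follows from
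\eqref{renewal}, applied to $\tau_2$ with $\la=1$.
\end{proof}

\subsection{A Fixed Number of Knots}

To apply Lemma \ref{l:dual} we need to control the optimal number of
pieces. This number is the derivative of an almost additive quantity, but
no analogue of \eqref{add} is available for it. We use concavity to
improve a crude estimate step by step.

\begin{Lem}\label{l:number}
Let $a>1/2$. For every $m\ge2$ there exists $K$ such that
\begin{equation}\label{number}
\|N_\la(T)-\theta\ga\la^{\theta-1}T\|_m\le K\cdot\max(1,T)^a
\end{equation}
for all $T>0$ and $\la\in[1/2,3/2]$.
\end{Lem}

\begin{proof}
By \eqref{scale} and \eqref{crude}, the statement is true for $a=1$, and
in general it suffices to verify it for $\la=1$ and large $T$. Suppose
that it holds for some $a\in\left]1/2,1\right]$. We show that it then
holds for
\[
a'=(3a-1)/(4a-1).
\]
Starting from $a=1$, this produces the exponents $(j+1)/(2j+1)$, which
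tend to $1/2$.

Put $h=T^{-a/(4a-1)}$, and let $T$ be so large that $h\le1/2$. Note that
\[
hT=T^{a'},\qquad
h^2T=\bigl(Th^{1/a}\bigr)^{1/2}=T^{(2a-1)/(4a-1)}\ge1 .
\]
With $n=\lceil Th^{1/a}\rceil$ the length $L=T/n$ therefore satisfies
$1\le L\le h^{-1/a}$. For either choice of the sign consider
\[
Z(I)=F_{1\pm h}(I)-F_1(I)=\int_1^{1\pm h}N_\la(I)\,d\la .
\]
Our hypothesis implies $\|\bar Z(L)\|_m\le K\cdot h\cdot L^a\le K$. By
\eqref{add}, Proposition \ref{p:add}.(i) applies to $Z$, and it yields
\[
\|\bar Z(T)\|_m\le K\cdot n^{1/2}\le K\cdot h^2T .
\]
Moreover, $|\EE Z(T)\mp\theta\ga hT|\le K\cdot(h^2T+1)\le K\cdot h^2T$ by
\eqref{mean}. Thus both difference quotients in
\[
\frac{F_{1+h}(T)-F_1(T)}{h}\le N_1(T)\le\frac{F_1(T)-F_{1-h}(T)}{h}
\]
differ from $\theta\ga T$ by at most $K\cdot hT=K\cdot T^{a'}$ in the norm
$\|\cdot\|_m$.
\end{proof}

Put $T_k=k/(\theta\ga)$. On $[0,T_k]$ the penalty $\la=1$ leads to about
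$k$ pieces.

\begin{Prop}\label{p:lin}
For all $\ve>0$ and $m\ge2$, the random variables
\[
R_k=D_k(T_k)-k/\al-\bar F_1(T_k)
\]
satisfy $\|R_k\|_m\le K\cdot k^\ve$.
\end{Prop}

\begin{proof}
By \eqref{mean} we have $0\le\EE F_1(T_k)-k-k/\al\le1$. Hence it suffices
to estimate
\[
R_k'=D_k(T_k)+k-F_1(T_k).
\]
Assume that $\ve<1$ and that $k$ is large, and put $h=k^{-1/2+\ve/2}$. We
use Lemma \ref{l:number} with $a=1/2+\ve/4$. The numbers
$(1\pm h)^{\theta-1}k$ lie below and above $k$, respectively, at a
distance of at least $k^{1/2+\ve/2}/K$. By Markov's inequality the
complement of
\[
E_k=\{N_{1+h}(T_k)<k\le N_{1-h}(T_k)\}
\]
has probability $O(k^{-j})$ for every $j\in\NN$. Since
$0\le R_k'\le k+\|W^{(s)}\|_{L_p[0,T_k]}^p$, the norms $\|R_k'\|_{2m}$
grow at most polynomially. Hence $\|\ind_{E_k^c}\cdot R_k'\|_m\le K$ by
the Cauchy--Schwarz inequality. On $E_k$ we apply Lemma \ref{l:dual} to
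obtain
\[
\|\ind_{E_k}\cdot R_k'\|_m\le h\cdot\|N_1(T_k)-k\|_m+4\le K\cdot k^\ve .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}.(i) and Theorem \ref{t:clt}]
Put $V_k=k^H\cdot\de_k(W^{(s)})/C$. By \eqref{self} and \eqref{legendre},
\begin{equation}\label{repr}
V_k^p\eqdi\frac{\al}{k}\cdot D_k(T_k)
=1+\frac{\al}{k}\cdot\bigl(\bar F_1(T_k)+R_k\bigr).
\end{equation}
Lemma \ref{l:pen} and Proposition \ref{p:lin} imply
\begin{equation}\label{conc}
\|V_k-1\|_m\le\|V_k^p-1\|_m\le K\cdot k^{-1/2}
\end{equation}
for every $m\ge2$. Hence $V_k\to1$ almost surely, by the Borel--Cantelli
lemma, and the sequence $V_k^q$ is uniformly integrable for every $q$.
Theorem \ref{t:main}.(i) now follows from Proposition \ref{p:av} in
Appendix \ref{a:av}.

Furthermore, \eqref{repr} shows that
$k^{1/2}\cdot(V_k^p-1)\todi\mathcal N(0,\al^2v/(\theta\ga))$. This is
equivalent to \eqref{clt} with $\varsigma^2=H^2v/(\theta\ga)>0$. By
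\eqref{conc} we also have $k\cdot\EE(V_k-1)^2\to\varsigma^2$.

For $x\ge0$ and $q\ge1$,
\[
\Bigl|x^q-1-q\,(x-1)-\tfrac{q(q-1)}2\,(x-1)^2\Bigr|
\le K\cdot\bigl(|x-1|^3+|x-1|^{q+3}\bigr).
\]
Let $\ve\le1/4$. With $q=p$ we get from \eqref{repr} and \eqref{conc} that
\[
\EE(V_k-1)=\frac1p\cdot\EE(V_k^p-1)+O(1/k)
=\frac{H}{k}\cdot\EE R_k+O(1/k)=O(k^{-1+\ve}).
\]
For arbitrary $q\ge1$ it follows that
\[
\|V_k\|_q=1+\EE(V_k-1)+\frac{q-1}2\cdot\EE(V_k-1)^2+O(k^{-3/2}),
\]
which implies \eqref{rate} and \eqref{ratio}.
\end{proof}

\section{Approximation of Semimartingales}

Let $1\le p\le\oo$ and $C=C_{r,s,p}$. By Theorem \ref{t:old} for $p=\oo$,
Theorem \ref{t:main} for $p<\oo$, and \eqref{self}, we almost surely have
\begin{equation}\label{local}
\Gl(W^{(s)},I)=\Gu(W^{(s)},I)=C\cdot|I|^\be
\end{equation}
for all intervals $I$ with rational endpoints. By monotonicity this
extends to all intervals. We enlarge the probability space whenever
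necessary, which does not affect the distribution of the quantities in
question. For the results from stochastic calculus we refer to \cite{RY}.

\subsection{Pathwise Errors}

For $I=[u,v]\subseteq[0,1]$ put $\qv M(I)=\qv M_v-\qv M_u$.

\begin{Lem}\label{l:apriori}
There exists a constant $K$ such that every continuous semimartingale
$Y=Y(0)+M+A$ almost surely satisfies
\begin{equation}\label{apriori}
\Gu(Y^{(s)},I)\le K\cdot|I|^{s+1/p}\cdot\qv M(I)^{1/2}
\end{equation}
for all $I\subseteq[0,1]$. If $s+1/p>0$ and $\qv M$ is singular, then
$\Gu(Y^{(s)})=0$ almost surely.
\end{Lem}

\begin{proof}
By the Dambis--Dubins--Schwarz theorem, $M=B\circ\qv M$ with a Wiener
process $B$. A continuous nondecreasing time change does not affect
uniform approximation by step functions. Hence
$\omega_k(M,[u,v])=\omega_k(B,[\qv M_u,\qv M_v])$, where both sides are
zero if $\qv M_u=\qv M_v$. Apply \eqref{local} to $B$ with $r=s=0$ and
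$p=\oo$ to obtain
\begin{equation}\label{dds}
\lim_{k\to\oo}k^{1/2}\cdot\omega_k(M,I)=c_{0,0,\oo}\cdot\qv M(I)^{1/2}
\end{equation}
for all $I$, almost surely. Splitting $I$ into $k$ pieces with equal
variation of $A$ shows that $\omega_k(A,I)\le|A|_1/k$. By \eqref{sum} and
Lemma \ref{l:det}.(iii),
\begin{equation}\label{reduce}
\de_{4k-3}(Y^{(s)},I)\le
|I|^{s+1/p}\cdot k^{-s}\cdot\bigl(\omega_k(M,I)+|A|_1/k\bigr),
\end{equation}
and \eqref{apriori} follows.

Let $\rho_n$ be equal to $\qv M(I)/|I|$ on each dyadic interval $I$ of
length $2^{-n}$. By Lemma \ref{l:det}.(i) and \eqref{apriori},
\[
\Gu(Y^{(s)})^{1/\be}\le K\cdot\int_0^1\rho_n(t)^{1/(2\be)}\,dt .
\]
The sequence $\rho_n$ is bounded in $L_1[0,1]$, and it tends to zero
almost everywhere if $\qv M$ is singular. If $s+1/p>0$, then $1/(2\be)<1$.
The integrands are therefore uniformly integrable, and the integrals tend
to zero.
\end{proof}

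\begin{proof}[Proof of the almost sure statement in Theorem \ref{t:semi}]
There exists a predictable process $g$ with values in $[0,1]$ such that
$d\qv M=g\cdot(dt+d\qv M)$, see \cite[Prop.~I.3.13]{JS}. Then
$dS=\ind_{\{g=1\}}\,d\qv M$, and we may take
$\sigma^2=g/(1-g)$ on $\{g<1\}$ and $\sigma=0$ on $\{g=1\}$. Let $W'$ be
an independent Wiener process. By L\'evy's theorem,
\[
W(t)=\int_0^t\ind_{\{\sigma>0\}}\cdot\sigma^{-1}\,dM
+\int_0^t\ind_{\{\sigma=0\}}\,dW'
\]
defines a Wiener process. The semimartingale $Z=Y-\int_0^\cdot\sigma\,dW$
has quadratic variation $S$. Hence $\Gu(Z^{(s)})=0$ by Lemma
\ref{l:apriori}. In the case $s=0$ and $p=\oo$ we use \eqref{apriori} and
the assumption $S=0$ here.

On each dyadic interval of length $2^{-n}$ let $\sigma_n$ be the mean of
$\sigma$ over the preceding interval, with $\sigma_n=0$ on the first one.
Then $\sigma_n$ is adapted, and $\sigma_n\to\sigma$ in $L_2[0,1]$ almost
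surely. Put $Y_n=\int_0^\cdot\sigma_n\,dW$. On each of these intervals
$Y_n^{(s)}-\sigma_n\cdot W^{(s)}$ is a polynomial of degree at most $s$.
Thus \eqref{local} and Lemma \ref{l:det}.(i) imply
\[
\Gl(Y_n^{(s)})=\Gu(Y_n^{(s)})
=C\cdot\Bigl(\int_0^1\sigma_n(t)^{1/\be}\,dt\Bigr)^\be ,
\]
which tends to $C\cdot\Sigma$, since $1/\be\le2$. On the other hand,
$Y-Y_n=Z+\int_0^\cdot(\sigma-\sigma_n)\,dW$, so that
\[
\Gu(Y^{(s)}-Y_n^{(s)})\le K\cdot\|\sigma-\sigma_n\|_{L_2[0,1]}\to0
\]
by Lemma \ref{l:det}.(ii) and \eqref{apriori}. The second statement in
Lemma \ref{l:det}.(ii) completes the proof.
\end{proof}

\subsection{Average Errors}

\begin{Lem}\label{l:ui}
If $1\le q<\oo$ and $\EE\qv M_1^{q/2}<\oo$, then the sequence
$(k^{1/2}\cdot\omega_k(M))^q$ is uniformly integrable.
\end{Lem}

\begin{proof}
Fix $k\in\NN$ and $x>0$. Put $\nu_0=0$,
\[
\nu_j=\inf\{t>\nu_{j-1}:\ |M(t)-M(\nu_{j-1})|=x\cdot k^{-1/2}\},
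\]
and $\nu=1\wedge\inf\{t:\qv M_t\ge x^2\}$. Consider
\[
Q=\sum_{j=1}^k\bigl(M(\nu_j\wedge\nu)-M(\nu_{j-1}\wedge\nu)\bigr)^2 .
\]
Burkholder's square function inequality \cite{Bu} and the
Burkholder--Davis--Gundy inequality yield
\[
\EE Q^q\le K\cdot\EE|M(\nu_k\wedge\nu)|^{2q}
\le K\cdot\EE\min(\qv M_1,x^2)^q
\]
with $K$ depending only on $q$. If $\nu_k\ge1$, then the step function
with knots $\nu_j$ and values $M(\nu_{j-1})$ shows that
$k^{1/2}\cdot\omega_k(M)\le x$. If $\nu_k<1$ and $\qv M_1<x^2$, then
$Q=x^2$. Consequently,
\[
\PP(k^{1/2}\cdot\omega_k(M)>x)
\le\PP(\qv M_1\ge x^2)+\PP(Q\ge x^2)\le K\cdot\psi(x),
\]
where $\psi(x)=\EE\min(1,\qv M_1/x^2)^q$. This bound does not depend on
$k$, and
\[
\int_0^\oo x^{q-1}\cdot\psi(x)\,dx=\frac2q\cdot\EE\qv M_1^{q/2}<\oo .
\qedhere
\]
\end{proof}

Under the moment assumption of Theorem \ref{t:semi}, Lemma \ref{l:ui} and
\eqref{reduce} show that the sequence $(k^H\cdot\de_k(Y^{(s)}))^q$ is
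uniformly integrable. The remaining statements of the theorem follow from
Proposition \ref{p:av}.

\appendix

\section{Almost Additive Functionals}\label{a:add}

For intervals $I=[u,v]\subset\left[0,\oo\right[$ let $Z(I)$ be a
measurable function of the increments $(W(u+t)-W(u))_{0\le t\le|I|}$,
where the function depends on $I$ only through $|I|$. Assume that
$\sup_{|I|\le L}\|Z(I)\|_m<\oo$ for all $L>0$ and $m\ge2$, and that
\[
|Z(I\cup J)-Z(I)-Z(J)|\le2
\]
for adjacent intervals. As before, $Z(T)=Z([0,T])$ and $\bar Z=Z-\EE Z$.

\begin{Prop}\label{p:add}
\begin{itemize}
\item[(i)] For $m\ge2$ there exists a constant $K_m$, depending only on
$m$, such that
\[
\|\bar Z(T)\|_m\le K_m\cdot n^{1/2}\cdot\bigl(\|\bar Z(T/n)\|_m+1\bigr)
\]
for all $T>0$ and $n\in\NN$.
\item[(ii)] The limit $v=\lim_{T\to\oo}\Var Z(T)/T$ exists, and
$\bar Z(T)/T^{1/2}\todi\mathcal N(0,v)$. If $Z(1)$ is not essentially
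bounded, then $v>0$.
\end{itemize}
\end{Prop}

\begin{proof}
We use the Marcinkiewicz--Zygmund inequality in the form
\begin{equation}\label{mz}
\Bigl\|\sum_{i=1}^n\xi_i\Bigr\|_m\le K_m\cdot n^{1/2}\cdot
\max_{i\le n}\|\xi_i\|_m
\end{equation}
for independent centered random variables. Split $[0,T]$ into arbitrary
consecutive intervals $I_1,\dots,I_n$. We reassemble $[0,T]$ in rounds by
merging disjoint pairs of neighbors, leaving at most one interval unmerged
per round. At most $n\cdot2^{1-j}$ mergers take place in round $j$. The
corresponding defects $\bar Z(I\cup J)-\bar Z(I)-\bar Z(J)$ are
independent, centered, and bounded by $4$. Summing \eqref{mz} over the
rounds, we get
\begin{equation}\label{blocks}
\Bigl\|\bar Z(T)-\sum_{i=1}^n\bar Z(I_i)\Bigr\|_m\le K_m\cdot n^{1/2}
\end{equation}
with a new constant $K_m$. Another application of \eqref{mz} yields (i).

Put $v(L)=\Var Z(L)/L$. For fixed $L$ let $U_T$ be the sum of the
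variables $\bar Z([(i-1)L,iL])$ over $1\le i\le T/L$, divided by
$T^{1/2}$. Then $U_T\todi\mathcal N(0,v(L))$ and $\Var U_T\to v(L)$ as
$T\to\oo$. The leftover interval contributes a term that is bounded in
mean square, so \eqref{blocks} gives
\[
\limsup_{T\to\oo}\|\bar Z(T)/T^{1/2}-U_T\|_2\le K_2\cdot L^{-1/2}.
\]
Letting $L$ tend to infinity we conclude that $v(T)$ has a finite limit
$v$ and that the central limit theorem holds.

Let $\mathfrak G_i$ be generated by the increments of $W$ in $[i-1,i]$,
and put $\xi_i=\EE(\bar Z(n)\mid\mathfrak G_i)$ for $i\le n$. Cutting
$[0,n]$ at $i-1$ and $i$ shows that $|\xi_i-Z([i-1,i])+x_i|\le4$ for some
constant $x_i$. The $\xi_i$ are the projections of $\bar Z(n)$ onto
mutually orthogonal subspaces, and therefore
\[
\Var Z(n)\ge\sum_{i=1}^n\EE\xi_i^2
\ge n\cdot\inf_{x\in\RR}\EE\bigl(|Z(1)-x|-4\bigr)_+^2 .
\]
The infimum is attained, and it is positive if $Z(1)$ is not essentially
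bounded.
\end{proof}

\section{From Pathwise to Average Errors}\label{a:av}

\begin{Prop}\label{p:av}
Suppose that $k^H\cdot\de_k(X)\to\Gamma$ almost surely and that the
sequence $(k^H\cdot\de_k(X))^q$ is uniformly integrable. Then, with
$q^*=q/(1+qH)$,
\[
k^H\cdot e_{k,r}(X,L_p,q)\to\|\Gamma\|_q
\qquad\text{and}\qquad
k^H\cdot\eav_{k,r}(X,L_p,q)\to\|\Gamma\|_{q^*}.
\]
\end{Prop}

\begin{proof}
The first statement is immediate. Put
$\Gamma_j=\inf_{i\ge j}i^H\cdot\de_i(X)$, and let $\EE N\le k$. Then
\[
\Gamma_j\le(N+j)^H\cdot\de_{N+j}(X)\le(N+j)^H\cdot\de_N(X).
\]
Since $1/q^*=H+1/q$, H\"older's inequality gives
$\|\Gamma_j\|_{q^*}\le(k+j)^H\cdot\|\de_N(X)\|_q$. Hence
\[
\liminf_{k\to\oo}k^H\cdot\eav_{k,r}(X,L_p,q)
\ge\sup_{j\in\NN}\|\Gamma_j\|_{q^*}=\|\Gamma\|_{q^*}.
\]

For the upper bound let $\ve>0$, and put
\[
w=(\Gamma^{q^*}+\ve)/\EE(\Gamma^{q^*}+\ve),\qquad
n_k=\lceil(k-1)\cdot w\rceil
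\]
for $k\ge2$. Then $\EE n_k\le k$, and
$k^H\cdot\de_{n_k}(X)\to\Gamma\cdot w^{-H}$ almost surely. As $w$ is
bounded from below by a constant $w_0>0$, we have
$\de_{n_k}(X)\le\de_{\lceil(k-1)w_0\rceil}(X)$. Hence the sequence
$(k^H\cdot\de_{n_k}(X))^q$ is uniformly integrable. Using $q-qHq^*=q^*$ we
obtain
\[
\limsup_{k\to\oo}\bigl(k^H\cdot\eav_{k,r}(X,L_p,q)\bigr)^q
\le\EE(\Gamma^q\cdot w^{-qH})
\le\bigl(\EE\Gamma^{q^*}+\ve\bigr)^{qH}\cdot\EE\Gamma^{q^*}.
\]
The right-hand side tends to $\|\Gamma\|_{q^*}^q$ as $\ve\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
M.~Sh.~Birman, M.~Z.~Solomyak,
\emph{Quantitative Analysis in Sobolev Imbedding Theorems and Applications
to Spectral Theory}, Amer.\ Math.\ Soc.\ Transl.\ (2) \textbf{114}, 1980.

\bibitem{BKLMW}
L.~Boysen, A.~Kempe, V.~Liebscher, A.~Munk, O.~Wittich,
Consistencies and rates of convergence of jump-penalized least squares
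estimators, Ann.\ Statist.\ \textbf{37} (2009), 157--183.

\bibitem{BH}
H.~G.~Burchard, D.~F.~Hale,
Piecewise polynomial approximation on optimal meshes,
J.\ Approx.\ Theory \textbf{14} (1975), 128--147.

\bibitem{Bu}
D.~L.~Burkholder,
Distribution function inequalities for martingales,
Ann.\ Probab.\ \textbf{1} (1973), 19--42.

\bibitem{Ch}
Y.~Chen,
Moment constants for Brownian affine approximation,
arXiv:2609.08068 (2026).

\bibitem{CL}
J.~Creutzig, M.~Lifshits,
Free-knot spline approximation of fractional Brownian motion,
in: \emph{Monte Carlo and Quasi-Monte Carlo Methods 2006},
Springer, Berlin, 2008, 195--204.

\bibitem{CMR}
J.~Creutzig, T.~M\"uller-Gronbach, K.~Ritter,
Free-knot spline approximation of stochastic processes,
J.\ Complexity \textbf{23} (2007), 867--889. We refer to the version of
December 2006, arXiv:math/0612313.

\bibitem{D}
R.~A.~DeVore,
Nonlinear approximation,
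Acta Numerica \textbf{7} (1998), 51--150.

\bibitem{I}
H.~Ishitani,
A central limit theorem for the subadditive process and its application to
products of random matrices,
Publ.\ Res.\ Inst.\ Math.\ Sci.\ \textbf{12} (1977), 565--575.

\bibitem{JS}
J.~Jacod, A.~N.~Shiryaev,
\emph{Limit Theorems for Stochastic Processes}, 2nd ed.,
Springer, Berlin, 2003.

\bibitem{KP}
M.~Kon, L.~Plaskota,
Information-based nonlinear approximation: an average case setting,
J.\ Complexity \textbf{21} (2005), 211--229.

\bibitem{LS}
M.~Lifshits, E.~Setterqvist,
Energy of taut strings accompanying Wiener process,
Stochastic Process.\ Appl.\ \textbf{125} (2015), 401--427.

\bibitem{RY}
D.~Revuz, M.~Yor,
\emph{Continuous Martingales and Brownian Motion}, 3rd ed.,
Springer, Berlin, 1999.

\bibitem{S1}
M.~Slassi,
A Milstein-based free knot spline approximation for stochastic
differential equations, J.\ Complexity \textbf{28} (2012), 37--47.

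\bibitem{S3}
M.~Slassi,
Free knot linear interpolation and the Milstein scheme for stochastic
differential equations, arXiv:1306.4457 (2013).

\bibitem{S2}
M.~Slassi,
The optimal free knot spline approximation of stochastic differential
equations with additive noise, arXiv:1308.0505 (2013).

\end{thebibliography}

\end{document}
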